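\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathrm V}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\pa}[2]{\varepsilon_{#2}(#1)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Separating characters and the Zassenhaus Conjecture]{Separating Characters and the Zassenhaus Conjecture: a short proof of a theorem of Margolis and del R\'{\i}o}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Integral group ring, torsion unit, Zassenhaus Conjecture, permutation lattice}
\subjclass[2010]{16U60, 16S34, 20C05, 20C11}

\begin{abstract}
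Consider a finite group $G$, a nilpotent normal subgroup $N$ and a torsion unit $u$ of $\Z G$ with image $1$ in $\Z(G/N)$. Margolis and del R\'{\i}o proved that $u$ is conjugate in $\Q G$ to an element of $N$, under conditions on the Sylow subgroups of $N$ and on certain indices of centralizers. We give a short proof under a weaker hypothesis. Instead of combining many Cliff-Weiss inequalities, we choose one which has a single non-zero term. The inequalities themselves are derived directly from Weiss' theorem on permutation lattices.
\end{abstract}

\maketitle

\section{Introduction}

Much of the work on torsion units in the integral group ring of a finite group $G$ has been guided by the following statement.

\begin{quote}
\textbf{Zassenhaus Conjecture}: Every torsion element of the group $\V(\Z G)$ of units of augmentation $1$ is rationally conjugate, that is, conjugate by a unit of $\Q G$, to an element of $G$.
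\end{quote}

It is true for nilpotent groups \cite{Weiss1991} and for cyclic-by-abelian groups \cite{CMR}, but Eisele and Margolis found metabelian counterexamples \cite{EM}. For a normal subgroup $N$ of $G$, write $\V(\Z G,N)$ for the kernel of $\V(\Z G)\to\V(\Z(G/N))$. The counterexamples already occur in the following special case.

\begin{quote}
\textbf{Sehgal's Problem} \cite[Research Problem 35]{Sehgal}: If $N$ is nilpotent, are all torsion elements of $\V(\Z G,N)$ rationally conjugate to elements of $G$?
\end{quote}

The main theorem of Margolis and del R\'{\i}o in \cite{MR} gives a sufficient condition for a positive answer. It involves a number $n_A$ attached to a finite abelian group $A$, whose definition we recall in Section~\ref{SectionAbelian}.

\begin{theorem}[{\cite[Theorem 5.2]{MR}}]\label{TheoremMR}
Suppose that $N=A\times B$ is nilpotent and normal in $G$, that $A$ is an abelian Hall subgroup of $N$, and that at most one Sylow subgroup of $B$ is non-cyclic. If
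\[[C_G(b):C_G(ab)]<n_A\quad\text{for all } a\in A,\ b\in B,\]
then the torsion elements of $\V(\Z G,N)$ are rationally conjugate to elements of $N$.
\end{theorem}

The proof in \cite{MR} has two stages. First, Hertweck's theorem on $p$-adic conjugacy \cite{MargolisHertweck} and results of Cliff and Weiss on matrices over $\Z N$ \cite{CW} yield linear inequalities for the partial augmentations of a unit, called the Cliff-Weiss inequalities. Second, a weighted sum of these inequalities, over the subgroups of $A$ with cyclic quotient, shows that each partial augmentation exceeds $-1$. The number $n_A$ results from an enumeration of those subgroups.

Our observation is that the hypothesis makes the second stage unnecessary. For $b=1$ it says that the $G$-classes in $A$ are small. One linear character then separates a given element from all others at which the partial augmentation can be non-zero, and the inequality attached to this character has a single term. This proves the following stronger statement, in which each prime has its own bound.

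\begin{theorem}\label{Main}
Let $N$ be nilpotent and normal in $G$. Suppose that for every prime $q$, with at most one exception, the Sylow $q$-subgroup $N_q$ of $N$ is either cyclic, or abelian with
\[[G:C_G(a)]\le q+1\quad\text{for all } a\in N_q.\]
Then the torsion elements of $\V(\Z G,N)$ are rationally conjugate to elements of $N$.
\end{theorem}

The two applications to the Zassenhaus Conjecture in \cite[Theorems 1.2 and 1.3]{MR} become special cases of one result.

\begin{theorem}\label{TheoremZC}
Suppose that $G$ has a nilpotent normal subgroup $N$ of prime index $r$ and that for every prime $q$, with at most one exception, either $N_q$ is cyclic, or $N_q$ is abelian and $r\le q+1$. Then $G$ satisfies the Zassenhaus Conjecture.
\end{theorem}

We also prove the first stage, using neither $p$-adic conjugacy of units nor matrices over $\Z N$. Apart from textbook representation theory we quote two results: the usual criterion for rational conjugacy and Weiss' criterion for permutation lattices. The proof in \cite{MR} depends on both, on the second through Hertweck's theorem.

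The idea of isolating one term has precedents in the work of Margolis and del R\'{\i}o. It appears in \cite[Remarks 2.3(4) and Lemma 3.1(1)]{MRAlgorithm}, and in the proof of \cite[Theorem 1.1]{MRPAP}, where a separating character is constructed for a two-generated abelian subgroup of prime index. What we add is that a bound on class sizes always provides such a character, by the well known fact that a finite $q$-group is not a union of $q$ proper subgroups, and that this accounts for all of Theorem~\ref{TheoremMR}.

Section~\ref{SectionPreliminaries} contains the notation and background. The Cliff-Weiss inequalities are proved in Section~\ref{SectionInequalities}. In Section~\ref{SectionAbelian} we find the separating character and estimate $n_A$. The three theorems are deduced in Section~\ref{SectionApplications}.

\section{Preliminaries}\label{SectionPreliminaries}

\subsection{Basic notation and two quoted theorems}

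From now on $G$ is a finite group, $N$ is a nilpotent normal subgroup of $G$, and $p,q,r$ denote primes. The subscripts $q$ and $q'$ indicate the $q$-part and the $q'$-part of a torsion element or of a finite nilpotent group, except that $\Z_q$ is the ring of $q$-adic integers. We call a class function \emph{effective} if it is a linear combination of irreducible characters with non-negative rational coefficients.

The \emph{partial augmentation} $\pa{u}{g}$ of $u\in\Z G$ at $g\in G$ is the sum of the coefficients of $u$ on the conjugacy class $g^G$. It is invariant under rational conjugation.

\begin{theorem}[{\cite[Theorem 2.5]{MRSW}}]\label{Criterion}
A torsion unit $u\in\V(\Z G)$ is rationally conjugate to an element of $G$ if and only if all partial augmentations of all powers of $u$ are non-negative.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Weiss1988}}]\label{Weiss}
Let $Q$ be a finite $q$-group, $K$ a normal subgroup of $Q$ and $M$ a $\Z_qQ$-lattice. If $M$ is free over $\Z_qK$ and the lattice $M^K$ of fixed points has a $\Z_q$-basis permuted by $Q$, then $M$ has a $\Z_q$-basis permuted by $Q$.
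\end{theorem}

\subsection{Two standard lemmas}

\begin{lemma}\label{qElements}
Every $q$-element $v$ of $\V(\Z G,N)$ belongs to $\V(\Z G,N_q)$.
\end{lemma}

\begin{proof}
Pass to $G/N_q$ and factor out the Sylow subgroups of $N/N_q$ one at a time. This reduces us to showing that $v=1$ when $N$ is an $r$-group with $r\ne q$. In that case the kernel of $\Z_rG\to\Z_r(G/N)$ is nilpotent modulo $r$, so it lies in the Jacobson radical. Modulo this kernel $1+v+\dots+v^{|v|-1}$ equals $|v|$, so it is a unit of $\Z_rG$. As it annihilates $v-1$, we get $v=1$.
\end{proof}

\begin{lemma}\label{Summands}
Let $Q$ be a finite $q$-group, $S$ a finite $q'$-group and $M$ a $\Z(Q\times S)$-lattice with character $\chi$. Suppose that $Q$ permutes a basis of $\Z_q\otimes M$, and let $\xi_1,\dots,\xi_t$ be the permutation characters of its orbits. Then $\chi=\sum_i\xi_i\otimes\theta_i$ for some effective class functions $\theta_i$ of $S$.
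\end{lemma}

\begin{proof}
Write $\chi=\sum_\psi\chi_\psi\otimes\psi$, where $\psi$ runs through the irreducible characters of $S$. Let $\OO=\Z_q[\zeta]$, with $\zeta$ a primitive $|S|$-th root of unity. The central idempotent $e_\psi$ belongs to $\OO S$, so $e_\psi(\OO\otimes M)$ is a direct summand of the $\OO Q$-lattice $\OO\otimes M$. Its character is $\psi(1)\chi_\psi$. Each orbit spans a cyclic module over the local ring $\OO Q$, and hence an indecomposable one. By the Krull-Schmidt Theorem for $\OO Q$-lattices \cite[Theorem 6.12]{CR}, $\psi(1)\chi_\psi$ is the sum of some of the $\xi_i$. The lemma follows on collecting terms.
\end{proof}

\subsection{The double action module}

Given a torsion unit $u\in\V(\Z G)$, put $U=\GEN{u}$ and let $U\times G$ act on $\Z G$ by $(v,g)a=vag^{-1}$. Computing traces in the basis $G$ shows that the character of this lattice is
\begin{equation}\label{Character}
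\chi(v,g)=|C_G(g)|\,\pa{v}{g}.
\end{equation}
Let $\Gamma$ be the nilpotent group $U\times N$. For $y\in N_q$ put
\[\xi_y=\ind_{\GEN{(u_q,y)}}^{\Gamma_q}(1).\]
This character depends only on the $N_q$-class of $y$. If $|y|$ divides $|u_q|$, the formula for induced characters gives
\begin{equation}\label{XiValue}
\xi_y(u_q,z)=|\{n\in N_q: z^n=y\}|\qquad(z\in N_q).
\end{equation}

\section{The Cliff-Weiss inequalities}\label{SectionInequalities}

We first work at one prime. Part (1) of the next lemma is due to Hertweck (see \cite{MargolisHertweck} and \cite[Lemma 2.2]{Hertweck2008}), and part (2) is a form of the character decomposition of Cliff and Weiss \cite[Theorem 3.3]{CW}. We read both off one permutation basis. The application of Theorem~\ref{Weiss} to the double action module goes back to \cite{Weiss1988}; see also \cite[Proposition 4.2]{Hertweck2006}.

\begin{lemma}\label{Local}
Let $u\in\V(\Z G)$ be a torsion unit and $q$ a prime with $u_q\in\V(\Z G,N)$. There is a conjugacy class $Y_q\subseteq N_q$ of $G$, whose elements have order dividing $|u_q|$, with the following properties.
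\begin{enumerate}
\item If $g\in G$, $d\in\Z$ and $\pa{u^d}{g}\ne0$, then $g_q=y^d$ for some $y\in Y_q$.
\item For each $y\in Y_q$ the class function $s\mapsto\chi((u_q,y)s)$ of $\Gamma_{q'}$ is effective. Moreover,
\begin{equation}\label{Replace}
\chi(\gamma s)=\frac1{|N_q|}\sum_{y\in Y_q}\xi_y(\gamma)\,\chi((u_q,y)s)
\qquad(\gamma\in\Gamma_q,\ s\in\Gamma_{q'}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{qElements}, $u_q$ maps to $1$ in $\Z(G/N_q)$. Let $P$ be any Sylow $q$-subgroup of $G$. The lattice $\Z_qG$ is free over $1\times N_q$. The fixed points of this subgroup form a copy of $\Z_q(G/N_q)$, on which $U_q$ acts trivially and $P$ permutes the cosets. By Theorem~\ref{Weiss}, $U_q\times P$ permutes a basis $\Omega$ of $\Z_qG$. Thus on $U_q\times P$ the character $\chi$ counts fixed points in $\Omega$.

By \eqref{Character}, the partial augmentations of $u_q$ at the $G$-classes in $N_q$ are therefore non-negative integers. They add up to $1$, so exactly one is non-zero. Let $Y_q$ be the corresponding class; it does not depend on $P$.

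Take $\omega\in\Omega$. The sum of its $(1\times N_q)$-orbit is fixed by $1\times N_q$, and hence by $U_q$. So $(u_q,y)$ fixes $\omega$ for some $y\in N_q$, and $y\in Y_q$ because $\chi(u_q,y)\ne0$. Since $\chi(1,g)=0$ for $g\ne1$, the stabilizer of $\omega$ meets $1\times P$ trivially, and so projects isomorphically onto $U_q$. We have shown:
\begin{equation}\label{Stabilizers}
\text{every stabilizer in $U_q\times P$ is $\GEN{(u_q,y)}$ for some $y\in Y_q$, and $|y|$ divides $|u_q|$.}
\end{equation}

(1) Choose $P$ containing $g_q$, and apply Lemma~\ref{Summands} with $Q$ and $S$ the $q$-part and the $q'$-part of $\GEN{(u^d,g)}$. As $\chi(u^d,g)\ne0$, the element $(u_q^d,g_q)$ fixes a point of $\Omega$. Now \eqref{Stabilizers} gives $g_q=y^d$ with $y\in Y_q$.

(2) By Lemma~\ref{Summands} and \eqref{Stabilizers}, on $\Gamma=\Gamma_q\times\Gamma_{q'}$ we have $\chi=\sum_{y\in Y_q}\xi_y\otimes\theta_y$ with each $\theta_y$ effective. After averaging we may assume that $\theta_y$, like $\xi_y$, depends only on the $N_q$-class of $y$. Then \eqref{XiValue} gives $\chi((u_q,y)s)=|N_q|\,\theta_y(s)$ for $y\in Y_q$, and both assertions follow.
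\end{proof}

If $u\in\V(\Z G,N)$ then the lemma applies to every prime. In particular,
\begin{equation}\label{Support}
\pa{u}{g}\ne0\quad\Longrightarrow\quad g\in\prod_qY_q\subseteq N.
\end{equation}
The Cliff-Weiss inequalities \cite[Theorem 3.4 and Proposition 1.1]{MR} now follow by iterating \eqref{Replace}. We write them as sums over elements rather than over classes.

\begin{proposition}\label{Inequalities}
Let $u\in\V(\Z G,N)$ be a torsion unit and let $p$ be a prime. For every $x\in N_p$ and every character $\psi$ of $\Gamma_{p'}$,
\begin{equation}\label{General}
\sum_{m\in N_{p'}}|C_G(xm)|\,\pa{u}{xm}\,
\bigl\langle1,\res^{\Gamma_{p'}}_{\GEN{(u_{p'},m)}}\psi\bigr\rangle\ge0.
\end{equation}
In particular, for every $n\in N$ and every linear character $\lambda$ of $N_{p'}$,
\begin{equation}\label{Coset}
\sum_{g\in n\ker\lambda}|C_G(g)|\,\pa{u}{g}\ge0.
\end{equation}
\end{proposition}

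\begin{proof}
By \eqref{Support} we may assume that $x\in Y_p$ and restrict the sum in \eqref{General} to $m\in Y=\prod_{q\ne p}Y_q$. Formula \eqref{Replace} replaces the $q$-part of the argument of $\chi$ by $(u_q,y)$ and leaves the other parts unchanged. Applying it in turn to the prime divisors $q\ne p$ of $|\Gamma|$, we obtain, for $s\in\Gamma_{p'}$,
\begin{align*}
|N_{p'}|\,\chi((u_p,x)s)&=\sum_{m\in Y}\chi(u,xm)\prod_{q\ne p}\xi_{m_q}(s_q)\\
&=\sum_{m\in Y}\chi(u,xm)\,\ind_{\GEN{(u_{p'},m)}}^{\Gamma_{p'}}(1)(s).
\end{align*}
The left side is an effective function of $s$, by Lemma~\ref{Local}, so its inner product with $\psi$ is non-negative. By Frobenius reciprocity and \eqref{Character}, this is \eqref{General}.

For \eqref{Coset} we may assume that some term is non-zero and then, changing the coset representative, that $\pa{u}{n}\ne0$. By \eqref{Support}, $|n_{p'}|$ divides $|u_{p'}|$. Hence $\psi(u_{p'}^i,m)=\lambda(n_{p'})^{-i}\lambda(m)$ defines a linear character of $\Gamma_{p'}$. It is trivial on $\GEN{(u_{p'},m)}$ exactly when $m\in n_{p'}\ker\lambda$. For this $\psi$ and $x=n_p$, inequality \eqref{General} is \eqref{Coset}.
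\end{proof}

\section{Two calculations for abelian groups}\label{SectionAbelian}

The following lemma takes the place of the subgroup enumeration and the weighted inequalities in \cite[Section 4 and Lemma 5.1]{MR}.

\begin{lemma}\label{Separation}
Let $A$ be a finite abelian $q$-group and $a\in Y\subseteq A$. If $A$ is cyclic or $|Y|\le q+1$, then $A$ has a linear character $\lambda$ with $\lambda(y)\ne\lambda(a)$ for all $y\in Y\setminus\{a\}$.
\end{lemma}

\begin{proof}
If $A$ is cyclic, take $\lambda$ faithful. Otherwise, for each $y\in Y\setminus\{a\}$ the characters with $\lambda(y)=\lambda(a)$ form a proper subgroup of the dual group of $A$. There are at most $q$ such subgroups, so their union has at most $1+q(|A|/q-1)<|A|$ elements.
\end{proof}

The second calculation serves only to compare the hypotheses of Theorems~\ref{TheoremMR} and \ref{Main}. Let $A$ be a finite abelian group, $\pi$ the set of prime divisors of $|A|$ and $k_p$ the minimal number of generators of $A_p$. The definition in \cite[Section 5.1]{MR} is as follows. If $A$ is cyclic then $n_A=+\infty$. Otherwise put
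\[
h=\frac{\displaystyle\sum_{X\subseteq\pi,\ |X|\text{ odd}}\ \prod_{p\in X}(p^{k_p-1}-1)\prod_{p\in\pi\setminus X}(p^{k_p}-1)}{\displaystyle\prod_{p\in\pi}(p-1)p^{k_p-1}},
\qquad
\alpha=\prod_{p\in\pi}p\,\frac{1-p^{k_p-1}}{p-1}.
\]
Then $1/n_A=h$ if $|\pi|$ is odd, and $1/n_A=h-\alpha/|A|$ if $|\pi|$ is even.

\begin{lemma}\label{Bound}
If $A_q$ is not cyclic then $n_A\le q$.
\end{lemma}

\begin{proof}
For $p\in\pi$ let $c_p=\sum_{i=1}^{k_p-1}p^{-i}$, so that $0\le c_p<1$ and $c_q\ge1/q$. Keeping only the sets $X$ with one element, we get
\[h=\sum_{|X|\text{ odd}}\ \prod_{p\in X}c_p\prod_{p\in\pi\setminus X}(1+c_p)\ge\sum_{p\in\pi}c_p.\]
If $|\pi|$ is even, pick $r\in\pi\setminus\{q\}$; then $\alpha/|A|=|A|^{-1}\prod_p p^{k_p}c_p\le\prod_pc_p\le c_r$. So in both cases $1/n_A\ge c_q\ge1/q$.
\end{proof}

\section{Applications}\label{SectionApplications}

\subsection{Results on Sehgal's Problem}

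\begin{proof}[Proof of Theorem~\ref{Main}]
Let $p$ be the exceptional prime, or any prime if there is no exception. Let $u\in\V(\Z G,N)$ be a torsion unit and suppose that $\pa{u}{n}\ne0$. By \eqref{Support}, $n_q\in Y_q$ for all $q$. For each $q\ne p$, the hypothesis and Lemma~\ref{Separation} provide a linear character $\lambda_q$ of $N_q$ which separates $n_q$ from the other elements of the class $Y_q$. The character $\lambda=\prod_{q\ne p}\lambda_q$ of $N_{p'}$ has kernel $\prod_{q\ne p}\ker\lambda_q$, since the $\lambda_q$ have coprime orders. Therefore
\[n\ker\lambda\cap\prod_qY_q=\{n\},\]
and by \eqref{Support} the inequality \eqref{Coset} reads $|C_G(n)|\,\pa{u}{n}\ge0$.

Thus all partial augmentations of $u$ are non-negative. The same holds for the powers of $u$, which also lie in $\V(\Z G,N)$. By Theorem~\ref{Criterion}, $u$ is rationally conjugate to some $g\in G$. Then $\pa{u}{g}=1$, so $g\in N$ by \eqref{Support}.
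\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMR}]
If $A_q$ is not cyclic and $a\in A_q=N_q$, then the hypothesis for $b=1$ and Lemma~\ref{Bound} give $[G:C_G(a)]<n_A\le q$. At most one further Sylow subgroup of $N$ is non-cyclic, so Theorem~\ref{Main} applies.
\end{proof}

\subsection{Results on the Zassenhaus Conjecture}

For Theorem~\ref{TheoremZC} it remains to treat the units outside $\V(\Z G,N)$. The next statement is \cite[Lemma 5.8]{MR}. As in that paper, we compare partial augmentations with those in a quotient. Factoring out a whole Hall subgroup at once, as in \cite[Theorem 3.2]{BKS}, avoids an induction.

\begin{lemma}\label{Outside}
If $[G:N]=r$ is prime, then every torsion unit $u\in\V(\Z G)\setminus\V(\Z G,N)$ is rationally conjugate to an element of $G$.
\end{lemma}

\begin{proof}
The image of $u$ in $\Z(G/N)$ has a non-zero coefficient at some non-trivial coset. This coset is a union of conjugacy classes, so $\pa{u}{x}\ne0$ for some $x\notin N$. Put $L=N_{r'}$ and $R=N_r\GEN{x_r}$. Then $G=\GEN{x}N=L\rtimes R$, the element $x_{r'}$ lies in $L$, and $R$ is a Sylow $r$-subgroup of $G$ centralizing $x_{r'}$. For $q\ne r$, Lemma~\ref{qElements} applied to the $r$-group $G/N$ shows that $u_q\in\V(\Z G,N)$. So Lemma~\ref{Local} applies, and $x_q\in Y_q$.

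Fix $d\in\Z$, put $z=x_{r'}^d$ and suppose that $\pa{u^d}{g}\ne0$. For $q\ne r$, Lemma~\ref{Local} gives $g_q\in z_q^G$. Moreover $z_q^G=z_q^{N_q}$, because $x$ and $N_{q'}$ centralize $z_q$. After conjugating $g$ by an element of $L$ we thus have $g_{r'}=z$. As $R$ is a Sylow $r$-subgroup of $C_G(z)$, a further conjugation puts $g$ in $zR$.

Hence $u^d$ has non-zero partial augmentations only at classes meeting $zR$. Two elements of $zR$ with conjugate images in $G/L\cong R$ are conjugate under $R$, so distinct such classes have distinct images. It follows that every non-zero partial augmentation of $u^d$ is a partial augmentation of its image in $\Z(G/L)$. The latter are non-negative, by Theorem~\ref{Main} with the $r$-group $G/L$ in the role of both $G$ and $N$. Theorem~\ref{Criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremZC}]
An abelian Sylow subgroup of $N$ is central in $N$, so its elements have at most $r$ conjugates in $G$. Hence Theorem~\ref{Main} covers the torsion units in $\V(\Z G,N)$, and Lemma~\ref{Outside} covers the others.
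\end{proof}

\begin{remark}
Theorem 1.2 of \cite{MR} is the case of Theorem~\ref{TheoremZC} in which at most one Sylow subgroup of $N$ is non-cyclic. In Theorem 1.3 of \cite{MR} one has $N=A\times B$, where $A$ is an abelian $p$-group with $p>r$ and at most one Sylow subgroup of $B$ is non-cyclic. If $B_p$ is cyclic then $N_p$ is abelian, and at most one other Sylow subgroup of $N$ is non-cyclic. If $B_p$ is not cyclic then $N_q$ is cyclic for every $q\ne p$. Theorem~\ref{TheoremZC} applies in both cases.
\end{remark}

\begin{thebibliography}{MRSW87}

\bibitem[BKS18]{BKS}
A.~B\"achle, W.~Kimmerle and M.~Serrano, \emph{On the first Zassenhaus conjecture and direct products}, arXiv:1801.09422.

\bibitem[CMdR13]{CMR}
M.~Caicedo, L.~Margolis and \'A.~del R\'{\i}o, \emph{Zassenhaus conjecture for cyclic-by-abelian groups}, J. Lond. Math. Soc. (2) \textbf{88} (2013), 65--78.

\bibitem[CR81]{CR}
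C.~W.~Curtis and I.~Reiner, \emph{Methods of representation theory. Vol. I}, Wiley, New York, 1981.

\bibitem[CW00]{CW}
G.~Cliff and A.~Weiss, \emph{Finite groups of matrices over group rings}, Trans. Amer. Math. Soc. \textbf{352} (2000), 457--475.

\bibitem[EM18]{EM}
F.~Eisele and L.~Margolis, \emph{A counterexample to the first Zassenhaus conjecture}, Adv. Math. \textbf{339} (2018), 599--641.

\bibitem[Her06]{Hertweck2006}
M.~Hertweck, \emph{On the torsion units of some integral group rings}, Algebra Colloq. \textbf{13} (2006), 329--348.

\bibitem[Her08]{Hertweck2008}
M.~Hertweck, \emph{Torsion units in integral group rings of certain metabelian groups}, Proc. Edinb. Math. Soc. (2) \textbf{51} (2008), 363--385.

\bibitem[Mar17]{MargolisHertweck}
L.~Margolis, \emph{A theorem of Hertweck on $p$-adic conjugacy of $p$-torsion units in group rings}, arXiv:1706.02117.

\bibitem[MdR17a]{MR}
L.~Margolis and \'A.~del R\'{\i}o, \emph{Cliff-Weiss inequalities and the Zassenhaus Conjecture}, arXiv:1706.02483.

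\bibitem[MdR17b]{MRPAP}
L.~Margolis and \'A.~del R\'{\i}o, \emph{Partial Augmentations Power property: A Zassenhaus Conjecture related problem}, arXiv:1706.04787.

\bibitem[MdR17c]{MRAlgorithm}
L.~Margolis and \'A.~del R\'{\i}o, \emph{An algorithm to construct candidates to counterexamples to the Zassenhaus Conjecture}, arXiv:1710.05629.

\bibitem[MRSW87]{MRSW}
Z.~Marciniak, J.~Ritter, S.~K.~Sehgal and A.~Weiss, \emph{Torsion units in integral group rings of some metabelian groups. II}, J. Number Theory \textbf{25} (1987), 340--352.

\bibitem[Seh93]{Sehgal}
S.~K.~Sehgal, \emph{Units in integral group rings}, Pitman Monographs and Surveys in Pure and Applied Mathematics, vol.~69, Longman, Harlow, 1993.

\bibitem[Wei88]{Weiss1988}
A.~Weiss, \emph{Rigidity of $p$-adic $p$-torsion}, Ann. of Math. (2) \textbf{127} (1988), 317--332.

\bibitem[Wei91]{Weiss1991}
A.~Weiss, \emph{Torsion units in integral group rings}, J. Reine Angew. Math. \textbf{415} (1991), 175--187.

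\end{thebibliography}

\end{document}
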